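\documentclass{article}
\usepackage[a4paper,margin=1.2in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheoremstyle{named}{}{}{\itshape}{}{\bfseries}{.}{.5em}{\thmnote{#3}}
\theoremstyle{named}
\newtheorem*{namedtheorem}{Theorem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Ext}{\mathcal{E}}
\newcommand{\ML}{\textup{ML}}
\newcommand{\CV}{\textup{CV}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\dif}{\,\mathrm{d}}
\newcommand{\norm}[1]{\lVert #1\rVert}
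\DeclareMathOperator{\dist}{dist}

\title{\textbf{Exact Limits of Smoothness Parameter Estimates\\ in Gaussian Process Interpolation}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We determine when the smoothness parameter of a Mat\'ern kernel, estimated from noiseless values of a deterministic function on a bounded domain in $\R^d$, recovers the Sobolev smoothness of that function.
For both maximum likelihood and leave-one-out cross-validation, the lower limit of the estimates equals the smoothness.
The estimates converge if and only if the $L^2$-modulus of smoothness of the function follows a power law on the logarithmic scale.
For independent random points these statements hold almost surely for every function of positive smoothness.
For quasi-uniform points they hold when the smoothness exceeds $d/2$, and this threshold cannot be lowered.
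The results close a gap of $d/2$ in the known lower bound for cross-validation and require no assumption on the support of the function.
We also find the exact rate of convergence for self-similar functions and quasi-uniform points.
The likelihood may be maximised over all of $(0,\infty)$, whereas cross-validation over this set can be inconsistent.
\end{abstract}

\section{Introduction}

To model a deterministic response function $f_0$ on $\Omega\subset\R^d$ as a Gaussian process one needs a covariance kernel.
A frequent choice is the Mat\'ern kernel
\begin{equation}\label{eq:matern}
K_\nu(x,y)=\Phi_\nu(x-y),\qquad
\Phi_\nu(z)=\sigma^2c(\nu)\bigg(\frac{\sqrt{2\nu}\,|z|}{\lambda}\bigg)^{\!\nu}\mathcal K_\nu\bigg(\frac{\sqrt{2\nu}\,|z|}{\lambda}\bigg),
\end{equation}
in which $\mathcal K_\nu$ is the modified Bessel function of the second kind.
We keep $\sigma,\lambda>0$ fixed and call $c(\nu)=2^{1-\nu}/\Gamma(\nu)$ the \emph{standard scaling}.
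The parameter $\nu>0$ affects both the accuracy of the conditional mean and the width of credible sets.
One would like its estimate from the data $f_0(x_1),\dots,f_0(x_n)$ to approach the \emph{smoothness}
\[
\nu(f_0)=\sup\{\beta\ge0: f_0\in H^\beta(\Omega)\}.
\]

\citet{Karvonen2023} studied the maximum likelihood and leave-one-out cross-validation estimates, $\hat\nu_n^\ML$ and $\hat\nu_n^\CV$, for quasi-uniform points, a compact parameter space $\Theta$, and $\nu(f_0)>d/2$.
His Theorems~3.11 and~3.12 give
\[
\liminf_{n\to\infty}\hat\nu_n^\ML\ge\nu(f_0)\quad\text{and}\quad\liminf_{n\to\infty}\hat\nu_n^\CV\ge\nu(f_0)-d/2,
\]
as well as $\hat\nu_n^\ML\to\nu(f_0)$ if $f_0$ is compactly supported in $\Omega$ and has a self-similar Fourier transform.
That article leaves open whether the loss of $d/2$ is real, whether cross-validation is ever consistent, whether the support condition is needed, whether the points may be random, and whether one may take $\Theta=(0,\infty)$.

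Most other work assumes that the data come from a stochastic process.
In that setting the maximum likelihood estimate has been analysed on the torus by \citet{Chen2021} and \citet{Petit2025}, on closed manifolds with quasi-uniform points by \citet{Korte2025}, and on regular grids by \citet{Simas2026}.
\citet{Petit2025} also treats periodic deterministic functions at equispaced points.
\citet{Naslidnyk2023} compare the two methods for the magnitude parameter of the Brownian motion kernel.
In approximation theory, \citet{Wenzel2023} and \citet{Avesani2025} prove inverse theorems for kernel interpolation at quasi-uniform points.
The latter authors deduce Sobolev smoothness from the growth of the norms of the interpolants.
Their theorem and the arguments of \citet{Karvonen2023} essentially yield $\liminf\hat\nu_n^\ML=\nu(f_0)$ for quasi-uniform points and compact $\Theta$, so we claim little novelty for that special case.

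This article answers the five questions above and replaces the sufficient condition for consistency with one that is also necessary.
Let $\Omega$ be a bounded Lipschitz domain and $\omega_m(f_0,t)$ the $L^2(\Omega)$-modulus of smoothness of an integer order $m>\nu(f_0)$.
Let $\Theta\subset(0,\infty)$ be an interval that has $\nu(f_0)$ in its interior.
For cross-validation we take $\Theta$ bounded.

\begin{namedtheorem}[Exact lower limit and consistency --- Theorem~\ref{thm:main}]
Suppose either that the points are quasi-uniform and $f_0$ is continuous with $\nu(f_0)>d/2$, or that the points are drawn independently from a density bounded away from zero and infinity and $f_0\in L^2(\Omega)$.
Then both estimates satisfy, almost surely in the second case,
\[
\liminf_{n\to\infty}\hat\nu_n=\nu(f_0)
\]
and
\[
\lim_{n\to\infty}\hat\nu_n=\nu(f_0)\quad\Longleftrightarrow\quad\lim_{t\to0}\frac{\log\omega_m(f_0,t)}{\log t}=\nu(f_0).
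\]
\end{namedtheorem}

Thus consistency is a property of the response function alone.
It depends neither on the method nor on the design.

\begin{namedtheorem}[Rate of convergence --- Theorem~\ref{thm:rate}]
Let the points be quasi-uniform, $\Theta$ compact, and $f_0$ continuous.
If $\omega_m(f_0,t)\asymp t^{s}$ for some $s\in(d/2,m)$, then both estimates satisfy $\hat\nu_n=s+O(1/\log n)$.
This order cannot be improved.
\end{namedtheorem}

It also follows that both methods are strongly consistent for Mat\'ern sample paths of any positive smoothness, under either design (Corollary~\ref{cor:paths}).
Two restrictions remain in the first theorem: the threshold $d/2$ for quasi-uniform points and the boundedness of $\Theta$ for cross-validation.
Section~\ref{sec:discussion} shows that neither can be removed.

From \citet{Karvonen2023} we take the strategy of bounding the data-fit and the model complexity separately.
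The use of band-limited approximants goes back to \citet{NWW2006}, and that of Fourier tails to bound norms from below to \citet[Theorem~8]{Vaart2011}.
Bump functions adapted to the spacing of random points appear in \citet{Rakhlin2019} and \citet{Buchholz2022}.
The main additional ingredients are a comparison of the two data-fit terms (Proposition~\ref{prop:comparison}) and a lower bound on the cross-validation data-fit that tolerates clustered points (Proposition~\ref{prop:fit-lower}).
Section~\ref{sec:general} sets up the estimators and Section~\ref{sec:matern} contains the proofs.

\section{General Results}\label{sec:general}

\subsection{Gaussian Process Interpolation}

Let $K_\nu$ be a positive-definite kernel whose reproducing kernel Hilbert space has the norm $\norm{\cdot}_\nu$.
For pairwise distinct points $x_1,x_2,\ldots\in\Omega$, write $X_n=\{x_1,\dots,x_n\}$ and $X_n^i=X_n\setminus\{x_i\}$, and let $K_\nu(X_n)$ be the kernel matrix.
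Denote by $\mu_\nu(x\mid Y)$ and $\V_\nu(x\mid Y)$ the conditional mean and variance given the values of $f_0$ on a finite set $Y$.
We use two standard identities \citep[see][Section~2]{Karvonen2023}:
\begin{align}
\V_\nu(x\mid Y)&=\sup\{g(x)^2:\norm{g}_\nu\le1,\ g|_Y=0\},\label{eq:wce}\\
[v]_{\nu,n}:=\big(v(X_n)^\T K_\nu(X_n)^{-1}v(X_n)\big)^{1/2}&=\min\{\norm{g}_\nu: g=v\text{ on }X_n\}.\label{eq:minnorm}
\end{align}
By~\eqref{eq:minnorm}, the seminorm $[v]_{\nu,n}$ is non-decreasing in $n$.

\subsection{Parameter Estimation}

Let $a=K_\nu(X_n)^{-1}f_0(X_n)$, so that $\mu_\nu(\cdot\mid X_n)=\sum_ia_iK_\nu(\cdot,x_i)$.
Block inversion gives
\[
\V_\nu(x_i\mid X_n^i)=1/(K_\nu(X_n)^{-1})_{ii}\quad\text{and}\quad f_0(x_i)-\mu_\nu(x_i\mid X_n^i)=a_i\V_\nu(x_i\mid X_n^i).
\]
Each method minimises a sum $\ell_n(\nu)=D_n(\nu)+L_n(\nu)$ of a \emph{data-fit} and a \emph{complexity}.
For maximum likelihood these are
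\[
D_n^\ML(\nu)=[f_0]_{\nu,n}^2,\qquad L_n^\ML(\nu)=\log\det K_\nu(X_n)=\sum_{i=1}^n\log\V_\nu(x_i\mid X_{i-1}).
\]
For cross-validation they are
\begin{gather*}
D_n^\CV(\nu)=\sum_{i=1}^n\frac{(f_0(x_i)-\mu_\nu(x_i\mid X_n^i))^2}{\V_\nu(x_i\mid X_n^i)}=\sum_{i=1}^na_i^2\,\V_\nu(x_i\mid X_n^i),\\
L_n^\CV(\nu)=\sum_{i=1}^n\log\V_\nu(x_i\mid X_n^i).
\end{gather*}
An \emph{estimate} is any $\hat\nu_n\in\Theta$ with $\ell_n(\hat\nu_n)\le\inf_\Theta\ell_n+1$.
This covers exact minimisers and makes sense when $\Theta$ is not compact.
A statement without a superscript applies to both methods.
The next lemma is a variant of Theorems~2.3 and~2.5 in \citet{Karvonen2023}.

\begin{lemma}\label{lem:general}
Let $\nu_*\in\Theta$ and $\Delta\subset\Theta$.
Suppose that $D_n(\nu_*)\le Cn$ and $L_n(\nu_*)\le Cn$ for all $n$ in an infinite set $\mathcal N\subset\N$.
If, along $\mathcal N$,
\[
\frac1n\inf_{\nu\in\Delta}\big[L_n(\nu)-L_n(\nu_*)\big]\to\infty\quad\text{or}\quad\frac1n\inf_{\nu\in\Delta}\ell_n(\nu)\to\infty,
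\]
then $\hat\nu_n\notin\Delta$ for all large $n\in\mathcal N$.
\end{lemma}
\begin{proof}
Since $D_n\ge0$, either condition gives $\inf_\Delta\ell_n>\ell_n(\nu_*)+1$ for large $n\in\mathcal N$.
\end{proof}

\section{Smoothness Estimation for Mat\'erns}\label{sec:matern}

From now on $K_\nu$ is the kernel~\eqref{eq:matern} and $\Omega$ is a bounded connected open set with a Lipschitz boundary.
We always write $\tau=\nu+d/2$, and $J$ denotes a compact subset of $(0,\infty)$.
The symbols $\lesssim$, $\gtrsim$ and $\asymp$ hide constants that do not depend on $n$, on the length and frequency scales involved, or on $\nu\in J$.

\begin{assumption}\label{ass:theta}
The parameter space $\Theta\subset(0,\infty)$ is an interval, which is bounded in the case of cross-validation.
If $\Theta$ is not compact, the scaling is the standard one.
Otherwise $c(\nu)$ may be any function that is locally bounded away from zero and infinity.
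\end{assumption}

\subsection{Sobolev Spaces}

For $\beta\ge0$ and $h\in(0,1]$ define
\[
\norm{g}_{H_h^\beta}^2=(2\pi)^{-d}\int_{\R^d}(1+h^2|\xi|^2)^\beta|\widehat g(\xi)|^2\dif\xi .
\]
The case $h=1$ is the norm of $H^\beta=H^\beta(\R^d)$, and $H^\beta(\Omega)$ consists of the restrictions of elements of $H^\beta$.
We write $\norm{\cdot}_2$ for the norm of $L^2(\R^d)$.
For integer $m$ we have $\norm{g}_{H^m_h}^2\asymp\sum_{|\alpha|\le m}h^{2|\alpha|}\norm{\partial^\alpha g}_2^2$.
The transform $\widehat\Phi_\nu$ is a multiple of $(2\nu/\lambda^2+|\xi|^2)^{-\tau}$, so $\norm{g}_\nu\asymp\norm{g}_{H^\tau}$ and
\begin{equation}\label{eq:scaled}
\norm{g}_\nu\lesssim h^{-\tau}\norm{g}_{H_h^\beta}\quad\text{for }\beta\ge\tau .
\end{equation}

For a finite set $Y$ put $\norm{g}_Y^2=\sum_{y\in Y}|g(y)|^2$.
Its \emph{fill-distance} is $\sup_{x\in\Omega}\dist(x,Y)$, and it is \emph{$\rho$-separated} if its points are at least $\rho$ apart.
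We need four tools.

\emph{Bumps and cut-offs.}
Fix a smooth $\phi\colon\R^d\to[0,1]$ with $\phi(0)=1$ and support in $\{|x|<1/2\}$.
If $Y$ is $\rho$-separated and $\rho\le1$, then~\eqref{eq:scaled} with an integer $\beta$ gives
\begin{equation}\label{eq:bump}
\Big\lVert\sum_{y\in Y}b_y\,\phi\Big(\frac{\cdot-y}{\rho}\Big)\Big\rVert_\nu\lesssim\rho^{-\nu}|b| .
\end{equation}
A \emph{cut-off around $Y$ at scale $r$} is a smooth $\chi\colon\R^d\to[0,1]$ that equals one within distance $r/3$ of $Y$, vanishes at distance $r$ or more from $Y$, and satisfies $|\partial^\alpha\chi|\lesssim r^{-|\alpha|}$.
Mollifying an indicator function produces one for any $Y$, with constants independent of $Y$.

\emph{Extension.}
There is a linear extension operator $\Ext$ that is bounded from $W^{m,p}(\Omega)$ to $W^{m,p}(\R^d)$ for all integers $m\ge0$ and all $p\in[1,\infty]$ \citep[Chapter~VI, Theorem~5]{Stein1970}.
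For $g$ defined on $\R^d$ we write $\Ext g=\Ext(g|_\Omega)$.
By interpolation, $\norm{\Ext g}_{H^\beta}\lesssim\norm{g}_{H^\beta}$ uniformly for bounded $\beta\ge0$.

\emph{Sampling inequality.}
Let $m>d/2$ be an integer.
If $h$ is small enough and $Y\subset\Omega$ has fill-distance at most $h$, then \citep[Theorem~4.1]{Arcangeli2007}
\begin{equation}\label{eq:sampling}
\norm{g}_{L^2(\Omega)}\lesssim h^{d/2}\norm{g}_Y+h^m\norm{g}_{H^m}.
\end{equation}

\emph{Band-limited functions.}
Fix a smooth radial symbol with values in $[0,1]$ that is one for $|\xi|\le1$ and zero for $|\xi|\ge2$.
Let $S_R$ be the Fourier multiplier obtained by dilating it by $R\ge1$, and set $P_R=S_{2R}-S_R$.
Suppose that $\widehat g$ vanishes for $|\xi|>4R$ and that no ball of radius $1/R$ contains more than $N$ points of $Y$.
Then the Plancherel--P\'olya inequality
\begin{equation}\label{eq:pp}
\norm{g}_Y^2\lesssim NR^d\norm{g}_2^2
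\end{equation}
holds.
Indeed, $g=g*\psi_R$ for the convolution kernel $\psi_R$ of $S_{4R}$, so $|g|^2\lesssim|g|^2*|\psi_R|$, and $\sum_{y\in Y}|\psi_R(y-x)|\lesssim NR^d$ for every $x$.
For $\rho$-separated $Y$ we may take $NR^d\lesssim R^d+\rho^{-d}$, and duality then gives
\begin{equation}\label{eq:ppdual}
\int_{|\xi|\le4R}\Big|\sum_{y\in Y}b_ye^{-\mathrm iy\cdot\xi}\Big|^2\dif\xi\lesssim(R^d+\rho^{-d})|b|^2 .
\end{equation}

The following is the zeros lemma of \citet{NWW2005}.
We prove it because the constant has to be uniform in $\nu$.

\begin{lemma}\label{lem:zeros}
Let $h$ be small, let $Y\subset\Omega$ have fill-distance at most $h$, and let $\nu\in J$.
If $g\in H^\tau$ vanishes on $Y$, then $\norm{\Ext g}_{H_h^\tau}\lesssim h^\tau\norm{g}_\nu$.
\end{lemma}
\begin{proof}
A maximal $h$-separated subset $Y'$ of $Y$ has fill-distance at most $2h$.
Let $R=1/h$ and fix an integer $m$ larger than every $\tau$ in question.
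By~\eqref{eq:pp},
\[
h^{d/2}\norm{S_Rg}_{Y'}=h^{d/2}\norm{g-S_Rg}_{Y'}\lesssim\sum_{j\ge0}2^{jd/2}\norm{P_{2^jR}g}_2\lesssim h^\tau\norm{g}_\nu\sum_{j\ge0}2^{-j\nu}.
\]
Also $\norm{g-S_Rg}_2+h^m\norm{S_Rg}_{H^m}\lesssim h^\tau\norm{g}_\nu$.
Applying~\eqref{eq:sampling} to $S_Rg$ gives $\norm{g}_{L^2(\Omega)}\lesssim h^\tau\norm{g}_\nu$.
Finally, $\norm{\Ext g}_{H_h^\tau}\lesssim\norm{\Ext g}_2+h^\tau\norm{\Ext g}_{H^\tau}$.
\end{proof}

\subsection{Self-Similar Functions}

Let $\Delta_yf=f(\cdot+y)-f$ and $\Omega_z=\{x:[x,x+z]\subset\Omega\}$.
The modulus of smoothness of order $m$ is $\omega_m(f,t)=\sup_{|y|\le t}\norm{\Delta_y^mf}_{L^2(\Omega_{my})}$.

\begin{definition}
Let $f\in L^2(\Omega)$ have smoothness $s=\nu(f)\in(0,\infty)$ and let $m>s$ be an integer.
We call $f$ \emph{self-similar} if $\omega_m(f,t)\asymp t^s$ as $t\to0$, and \emph{weakly self-similar} if $\omega_m(f,t)=t^{s+o(1)}$ as $t\to0$.
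\end{definition}

Conditions of this kind are familiar from adaptive inference \citep[e.g.,][]{Szabo2015}.
The compactly supported $s$-self-similar functions of \citet{Karvonen2023} are self-similar in our sense, since for them $\omega_m(f,t)^2\asymp\int\min\{1,t|\xi|\}^{2m}|\widehat f(\xi)|^2\dif\xi\asymp t^{2s}$ for small $t$.
His support condition cannot simply be deleted, because even the zero function has a self-similar extension, supported outside $\Omega$.
This is why our definition involves only $f|_\Omega$.

In proofs we work with the Fourier tail of the particular extension $F=\Ext f$,
\[
T(R)=\bigg((2\pi)^{-d}\int_{|\xi|>R}|\widehat F(\xi)|^2\dif\xi\bigg)^{1/2}.
\]
Summation over dyadic annuli shows that, for $\beta'>\beta>0$,
\begin{equation}\label{eq:lowpass}
T(R)\lesssim R^{-\beta}\text{ for all }R\ge1\quad\Longrightarrow\quad\norm{S_RF}_{H^{\beta'}}\lesssim R^{\beta'-\beta}.
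\end{equation}
Writing $F=\Ext(f-g)+\Ext g$, we see that for every $g\in H^m$ and $t\in(0,1]$,
\begin{equation}\label{eq:tail}
T(1/t)\lesssim\norm{f-g}_{L^2(\Omega)}+t^m\norm{g}_{H^m}.
\end{equation}

\begin{lemma}\label{lem:tail}
Let $s=\nu(f)\in(0,\infty)$.
Then $s=\liminf_{R\to\infty}-\log T(R)/\log R$.
Moreover, $f$ is weakly self-similar if and only if $T(R)=R^{-s+o(1)}$, and self-similar if and only if $T(R)\asymp R^{-s}$.
In particular, neither property depends on $m$.
\end{lemma}
\begin{proof}
We have $f\in H^\beta(\Omega)$ if and only if $F\in H^\beta$.
The latter implies $T(R)\lesssim R^{-\beta}$, which implies $F\in H^{\beta'}$ for all $\beta'<\beta$.
This proves the first claim.

By the equivalence of the $K$-functional and the modulus of smoothness on Lipschitz domains \citep[Theorem~1]{Johnen1977}, the infimum over $g$ of the right-hand side of~\eqref{eq:tail} is $\lesssim\omega_m(f,t)+t^m\norm{f}_{L^2(\Omega)}$.
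Hence
\begin{equation}\label{eq:T-omega}
T(1/t)\lesssim\omega_m(f,t)+t^m.
\end{equation}
Conversely, if $0<\beta<m$ and $T(R)\lesssim R^{-\beta}$, then the splitting $F=(F-S_RF)+S_RF$ and~\eqref{eq:lowpass} give
\begin{equation}\label{eq:omega-T}
\omega_m(f,t)\lesssim T(R)+(tR)^mR^{-\beta}.
\end{equation}
So $T(R)\lesssim R^{-\beta}$ and $\omega_m(f,t)\lesssim t^\beta$ are equivalent for $\beta<m$.
Since $m>s$, inequality~\eqref{eq:T-omega} transfers the lower bounds in the statement from $T$ to $\omega_m$.

If $f$ is weakly self-similar, use~\eqref{eq:omega-T} with $t=R^{-1-\eta}$ for $\eta>0$, and with $\beta<s$ so close to $s$ that $\eta m+\beta>(1+\eta)s$.
This gives $T(R)\ge R^{-(1+\eta)s+o(1)}$, and $\eta$ is arbitrary.
If $f$ is self-similar, use~\eqref{eq:omega-T} with $\beta=s$ and $t=\epsilon/R$ for a small constant $\epsilon$ to get $T(R)\gtrsim R^{-s}$.
\end{proof}

\subsection{Smoothness Estimation}

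Let $q_n=\min_{i<j\le n}|x_i-x_j|$.
The points are \emph{quasi-uniform} if the fill-distance of $X_n$ is $\lesssim q_n$, in which case both quantities are of order $n^{-1/d}$.

\begin{assumption}\label{ass:design}
The function $f_0\colon\Omega\to\R$ is Borel measurable and square-integrable, $s=\nu(f_0)\in(0,\infty)$, and one of the following holds.
\begin{enumerate}
\item[(Q)] The points are quasi-uniform. Either $f_0$ is continuous and $s>d/2$, or $f_0$ has an extension in the H\"older space $C^\beta(\R^d)$ for every $\beta\in(0,s)$.
\item[(R)] The points are drawn independently from a density that is bounded away from zero and infinity on $\Omega$.
\end{enumerate}
\end{assumption}

Assumptions~\ref{ass:theta} and~\ref{ass:design} are in force up to and including Theorem~\ref{thm:main}, and $F$ and $T$ refer to $f_0$.
In case (R) all statements hold almost surely, and constants in them may be random.
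Only countably many choices of the auxiliary parameters will be needed.

Set $h_n=C_0n^{-1/d}$ in case (Q) and $h_n=C_0(\log n/n)^{1/d}$ in case (R).
If $C_0$ is large enough, then for all large $n$:
\begin{enumerate}
\item[(D1)] every $X_n^i$ has fill-distance at most $h_n$;
\item[(D2)] every ball of radius $r\ge h_n$ contains $\lesssim nr^d$ points of $X_n$;
\item[(D3)] $q_n\ge n^{-4/d}$.
\end{enumerate}
For (D1) it suffices that $X_n$ has fill-distance at most $h_n/4$.
Indeed, given $x\in\Omega$, connectedness provides $x'\in\Omega$ with $|x-x'|=3h_n/4$, and the points of $X_n$ nearest to $x$ and to $x'$ are distinct and within $h_n$ of $x$.
Case (Q) is now clear.
In case (R), a ball of radius $r\le1$ centred in $\Omega$ has probability $\asymp r^d$.
The bound on the fill-distance and (D2) then follow from Chernoff's inequality, a union bound over an $(h_n/8)$-net, and the Borel--Cantelli lemma.
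The last lemma also gives (D3), because $\mathbb P(q_n<r)\lesssim n^2r^d$.

\subsubsection{Variance Bounds}

\begin{proposition}\label{prop:variance}
Let $Y\subset\Omega$ be finite and non-empty, $x\in\Omega\setminus Y$, and $\nu,\nu'\in J$ with $\nu\le\nu'$.
Then $\V_\nu(x\mid Y)\gtrsim\dist(x,Y)^{2\nu}$.
If $h$ is small and $Y$ has fill-distance at most $h$, then
\[
\V_\nu(x\mid Y)\lesssim h^{2\nu}\quad\text{and}\quad\V_{\nu'}(x\mid Y)\lesssim h^{2(\nu'-\nu)}\V_\nu(x\mid Y).
\]
\end{proposition}
\begin{proof}
For the lower bound, insert a single bump from~\eqref{eq:bump} in~\eqref{eq:wce}.
Next let $g|_Y=0$.
The function $\Ext g$ agrees with $g$ on $\Omega$.
By the Cauchy--Schwarz inequality in the Fourier domain and Lemma~\ref{lem:zeros}, $|g(x)|\lesssim h^{-d/2}\norm{\Ext g}_{H_h^\tau}\lesssim h^\nu\norm{g}_\nu$.
By~\eqref{eq:scaled} and Lemma~\ref{lem:zeros} for $\nu'$, we have $\norm{\Ext g}_\nu\lesssim h^{\nu'-\nu}\norm{g}_{\nu'}$.
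Both upper bounds now follow from~\eqref{eq:wce}.
\end{proof}

The next lemma handles the two ends of a non-compact parameter space.

\begin{lemma}\label{lem:ends}
With the standard scaling, there are $c,C>0$ such that the smallest eigenvalue of $K_\nu(X_n)$ is at least $c\,(1+C/(\nu q_n^2))^{-\nu}$ for all $\nu>0$ and $n\ge2$.
Moreover, for each $\bar\nu>0$ we have $\norm{g}_{\bar\nu}\lesssim\norm{g}_\nu$ uniformly in $\nu\ge\bar\nu$.
\end{lemma}
\begin{proof}
Let $W$ have the gamma distribution with shape and rate $\nu$.
The integral representation of $\mathcal K_\nu$ gives $\Phi_\nu(z)=\sigma^2\,\E\exp(-|z|^2/(2\lambda^2W))$.
By \citet[Theorem~12.3]{Wendland2005}, the kernel matrix of a positive-definite function $\Phi$ has smallest eigenvalue at least $c_dM^d\inf_{|\xi|\le2M}\widehat\Phi(\xi)$ for every $M\ge C_d/q_n$.
For the Gaussian with length-scale $l$, the choice $M=\max\{C_d/q_n,1/l\}$ gives the bound $c\exp(-Cl^2/q_n^2)$.
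The smallest eigenvalue is concave, so the first claim follows from $\E e^{-uW}=(1+u/\nu)^{-\nu}$.

The second claim is Lemma~3.9 in \citet{Karvonen2023}.
It can also be read off from
\[
\widehat\Phi_\nu(\xi)=\sigma^2(2\pi\lambda^2)^{d/2}\frac{\Gamma(\tau)}{\Gamma(\nu)\nu^{d/2}}\bigg(1+\frac{\lambda^2|\xi|^2}{2\nu}\bigg)^{-\tau}.
\]
The prefactor is bounded for $\nu\ge\bar\nu$ and $(1+u/\nu)^\nu$ increases with $\nu$.
Thus $\widehat\Phi_\nu\lesssim\widehat\Phi_{\bar\nu}$ for $\nu\ge\bar\nu+d/2$, and the remaining range of $\nu$ is compact.
\end{proof}

\begin{proposition}\label{prop:complexity}
The following hold for large $n$.
\begin{enumerate}
\item Uniformly on $J$, $-Cn\log n\le L_n(\nu)\le Cn$. In case (Q), $L_n(\nu)=-(2\nu/d)\,n\log n+O(n)$ uniformly on $J$.
\item With the standard scaling, $L_n(\nu)\ge-Cn^{1+8/d}$ for all $\nu>0$, and $L_n(\nu)\ge-(8\nu/d)\,n\log n-Cn$ for all $\nu\in(0,1]$.
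\item If $\nu_1<\nu_*$ are in $\Theta$, then $L_n(\nu)-L_n(\nu_*)\gtrsim n\log n$ uniformly over $\nu\in\Theta\cap(0,\nu_1]$.
\end{enumerate}
\end{proposition}
\begin{proof}
Part~1 follows from Proposition~\ref{prop:variance}, (D1) and (D3).
For maximum likelihood we use $X_{i-1}=X_i^i$ and $\sum_{i\le n}\log i=n\log n+O(n)$, and note that the finitely many initial terms contribute $O(1)$.

Each variance in $L_n(\nu)$ is at least the smallest eigenvalue of $K_\nu(X_n)$.
So Part~2 follows from Lemma~\ref{lem:ends} and (D3), because $\nu\log(1+C/(\nu q_n^2))$ is at most $C/q_n^2$ for all $\nu$ and at most $(8\nu/d)\log n+C'$ for $\nu\le1$.

For $\nu$ bounded away from zero, Part~3 follows by summing the logarithm of the last inequality in Proposition~\ref{prop:variance}.
That proposition also gives $L_n(\nu_*)\le-(2\nu_*/d+o(1))\,n\log n$, so Part~2 covers $\nu\le\min\{1,\nu_*/5\}$.
\end{proof}

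\subsubsection{Norm Bounds}

We begin by comparing the two data-fits.
Note that $nh_n^d$ is constant in case (Q) and of order $\log n$ in case (R).

\begin{proposition}\label{prop:comparison}
For large $n$, we have $D_n^\CV(\nu)\lesssim nh_n^d\,D_n^\ML(\nu)$ uniformly in $\nu\in J$ and in the data.
\end{proposition}
\begin{proof}
Write $h=h_n$, $V_i=\V_\nu(x_i\mid X_n^i)$, and $\phi_i=\phi((\cdot-x_i)/h)$.
By (D2), each point of $\R^d$ lies in the supports of $\lesssim nh^d$ of the $\phi_i$.
The Leibniz rule therefore gives
\begin{equation}\label{eq:overlap}
\Big\lVert\sum_i\phi_ig_i\Big\rVert_{H_h^\beta}^2\lesssim nh^d\sum_i\norm{g_i}_{H_h^\beta}^2
\end{equation}
for integers $\beta\ge0$.
Interpolation of the linear map $(g_i)\mapsto\sum_i\phi_ig_i$ extends this uniformly to bounded real $\beta\ge0$.

Let $u_i$ be the minimum-norm function with $u_i(x_j)=\delta_{ij}$ for $j\le n$.
Then $\norm{u_i}_\nu^2=1/V_i$.
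For $b\in\R^n$, the function $g=\sum_ib_i\phi_i\,\Ext u_i$ satisfies $g(X_n)=b$.
By \eqref{eq:minnorm}, \eqref{eq:scaled}, \eqref{eq:overlap}, and Lemma~\ref{lem:zeros} with $Y=X_n^i$,
\[
b^\T K_\nu(X_n)^{-1}b\le\norm{g}_\nu^2\lesssim nh^d\sum_ib_i^2/V_i .
\]
Take $b_i=a_iV_i$.
The Cauchy--Schwarz inequality gives
\[
D_n^\CV(\nu)=b^\T K_\nu(X_n)^{-1}f_0(X_n)\lesssim\big(nh^dD_n^\CV(\nu)\big)^{1/2}D_n^\ML(\nu)^{1/2}.\qedhere
\]
\end{proof}

Let $k=k(n)$ be the smallest integer with $2^{kd}\ge n$, so that $2^k\asymp n^{1/d}$.
The following proposition controls the frequencies that the points do not resolve.

\begin{proposition}\label{prop:high}
There is $\gamma>0$ such that, for each $\beta\in(0,s)$ and each $\nu\in(0,s+\gamma]$,
\[
\norm{f_0-S_{2^l}F}_{X_n}+2^{-k\nu}[f_0-S_{2^l}F]_{\nu,n}\lesssim n^{1/2}\,2^{-k\beta-\gamma(l-k)}
\]
for all $n$ and all integers $l\ge k=k(n)$.
\end{proposition}
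\begin{proof}
We may take $\beta$ close to $s$.
Put $F_j=P_{2^j}F$, so that $\norm{F_j}_2\lesssim2^{-j\beta}$.
We have $f_0-S_{2^l}F=\sum_{j\ge l}F_j$ at every $x_i$.
In case (R) this holds because the series converges almost everywhere, and in case (Q) the bounds below show that it converges uniformly.
It is thus enough to prove that, for $j\ge k$,
\begin{equation}\label{eq:block}
\norm{F_j}_{X_n}+2^{-k\nu}[F_j]_{\nu,n}\lesssim n^{1/2}\,2^{-k\beta-\gamma(j-k)}.
\end{equation}

\emph{Case (Q).}
By~\eqref{eq:bump}, the second term in~\eqref{eq:block} is $\lesssim$ the first.
If $s>d/2$, then~\eqref{eq:pp} gives
\[
\norm{F_j}_{X_n}\lesssim2^{j(d/2-\beta)}\asymp n^{1/2}2^{-k\beta-(\beta-d/2)(j-k)},
\]
and we take $\gamma=(s-d/2)/2$.
In the H\"older case, fix an integer $m>s$ and write $f_0=g+e$ with $\norm{e}_\infty\lesssim2^{-j\beta}$ and $\norm{g}_{W^{m,\infty}}\lesssim2^{j(m-\beta)}$.
Then $\norm{F_j}_\infty\lesssim\norm{\Ext e}_\infty+2^{-jm}\norm{\Ext g}_{W^{m,\infty}}\lesssim2^{-j\beta}$, and we take $\gamma=s/2$.

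\emph{Case (R).}
By monotonicity in $n$ we may assume that $n=2^{kd}$.
Clearly $\E\norm{F_j}_{X_n}^2\lesssim n2^{-2j\beta}$.
Let $r=2^{-j}$ and $\rho=2^{-(j+k)/2}\ge r$.
Call a point of $X_n$ \emph{isolated} if all the other points are at distance at least $\rho$ from it.
Let $\chi$ be a cut-off at scale $r$ around the points that are not isolated, and let $U$ be the $r$-neighbourhood of these points.
The function
\[
\chi F_j+\sum_{x_i\text{ isolated}}F_j(x_i)\,\phi\Big(\frac{\cdot-x_i}{\rho}\Big)
\]
equals $F_j$ on $X_n$.
For an integer $m\ge\tau$, the bounds \eqref{eq:scaled} and~\eqref{eq:bump} therefore give
\[
[F_j]_{\nu,n}^2\lesssim\rho^{-2\nu}\norm{F_j}_{X_n}^2+r^{-2\tau}\int_U\sum_{|\alpha|\le m}r^{2|\alpha|}|\partial^\alpha F_j|^2 .
\]
The last integrand is deterministic, and its integral over $\R^d$ is $\lesssim2^{-2j\beta}$.
A union bound over pairs of points shows that $\mathbb P(x\in U)\lesssim n^2r^d\rho^d$ for each $x$.
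Consequently,
\[
\E[F_j]_{\nu,n}^2\lesssim n\,2^{2k(\nu-\beta)}\Big(2^{-(2\beta-\nu)(j-k)}+2^{-(2\beta-2\nu+d/2)(j-k)}\Big).
\]
Let $\gamma=\min\{s,d\}/16$ and $\beta\ge s-\gamma$.
Then both $2\beta-\nu$ and $2\beta-2\nu+d/2$ are at least $4\gamma$.
Since $\sum_{k\ge0}\sum_{j\ge k}(j+1)^{-4}<\infty$, Markov's inequality and the Borel--Cantelli lemma show that the left-hand side of~\eqref{eq:block} is $\lesssim(j+1)^2n^{1/2}2^{-k\beta-2\gamma(j-k)}$.
The factor $(j+1)^2\lesssim2^{\epsilon k+\epsilon(j-k)}$ is absorbed because $\beta<s$ is arbitrary.
\end{proof}

\begin{proposition}\label{prop:fit-upper}
If $0<\nu<s$, then $D_n(\nu)=o(n)$.
If $f_0$ is not weakly self-similar, then there are $\nu>s$ arbitrarily close to $s$ such that $D_n(\nu)=o(n)$ along a subsequence.
\end{proposition}
\begin{proof}
By Proposition~\ref{prop:comparison}, it suffices to show that $n^{-1/2}[f_0]_{\nu,n}$ is bounded by a negative power of $n$.
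Proposition~\ref{prop:high} gives
\begin{equation}\label{eq:split}
n^{-1/2}[f_0]_{\nu,n}\lesssim2^{-kd/2}\norm{S_{2^l}F}_\nu+2^{k(\nu-\beta)-\gamma(l-k)}.
\end{equation}
If $\nu<s$, take $l=k$ and $\nu<\beta<\min\{s,\tau\}$.
By~\eqref{eq:lowpass}, both terms are $\lesssim2^{k(\nu-\beta)}$.

If $f_0$ is not weakly self-similar, Lemma~\ref{lem:tail} provides $\zeta>0$ and infinitely many integers $p$ with $T(2^p)\lesssim2^{-p(s+\zeta)}$.
Fix $\theta>0$ with $\theta(2s+d)<\zeta$, and let
\[
i=\lfloor\theta p\rfloor,\qquad k=p+i,\qquad l=p+2i,\qquad n=2^{kd}.
\]
For $\beta<s<\nu$ we have $\norm{S_{2^l}F}_\nu\lesssim2^{p(\tau-\beta)}+2^{l\tau}T(2^p)$.
Hence~\eqref{eq:split} is
\[
\lesssim2^{p(\nu-\beta)-id/2}+2^{p(\nu-s-\zeta)+2i\tau}+2^{k(\nu-\beta)-\gamma i}.
\]
At $\nu=\beta=s$, the three exponents divided by $p$ tend to $-\theta d/2$, $-\zeta+\theta(2s+d)$, and $-\gamma\theta$.
These limits are negative, and they remain negative when $\beta<s<\nu$ are close enough to $s$.
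\end{proof}

We turn to lower bounds.
The first lemma says that smooth functions which fit the data force a small Fourier tail.
The second says that kernel expansions with small coefficients are nearly smooth.

\begin{lemma}\label{lem:inverse}
Let $m>\max\{s,d/2\}$ be an integer and $\beta\in(0,s)$.
For large $n$, all $g\in H^m$, and all $t\in[h_n,1]$,
\[
T(1/t)\lesssim h_n^{d/2}\norm{f_0-g}_{X_n}+t^m\norm{g}_{H^m}+n^{-\beta/d}.
\]
In case (Q), one may take $\beta=s$ if $s>d/2$ and $T(R)\lesssim R^{-s}$.
\end{lemma}
\begin{proof}
Let $u=S_{2^k}F$.
Use~\eqref{eq:tail}, and apply~\eqref{eq:sampling} to $u-g$.
This gives the claim with
\[
T(2^k)+h_n^{d/2}\norm{f_0-u}_{X_n}+h_n^m\norm{u}_{H^m}
\]
in place of $n^{-\beta/d}$.
By Proposition~\ref{prop:high} and~\eqref{eq:lowpass}, this quantity is $\lesssim(nh_n^d)^{m/d}n^{-\beta/d}$.
The logarithmic factor is absorbed since $\beta<s$ is arbitrary.
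Under the additional hypotheses there is no logarithm, and~\eqref{eq:pp} gives $\norm{f_0-u}_{X_n}\lesssim\sum_{j\ge k}2^{j(d/2-s)}\lesssim n^{1/2-s/d}$.
\end{proof}

\begin{lemma}\label{lem:expansion}
Let $Y$ be $\rho$-separated, $v=\sum_{y\in Y}b_yK_\nu(\cdot,y)$ with $\nu\in J$, and $\max\{\rho,h_n\}\le\delta\le1$.
For large $n$ and fixed $m\ge2\tau$,
\[
n^{-1/2}\norm{v-S_{1/\delta}v}_{X_n}+\delta^m\norm{S_{1/\delta}v}_{H^m}\lesssim\delta^{2\tau}\rho^{-d/2}|b| .
\]
\end{lemma}
\begin{proof}
We have $\widehat v(\xi)=\widehat\Phi_\nu(\xi)\sum_yb_ye^{-\mathrm iy\cdot\xi}$, so~\eqref{eq:ppdual} bounds the second term.
It also shows that $v_j=P_{2^j/\delta}v$ satisfies $\norm{v_j}_2\lesssim(2^{-j}\delta)^{2\tau}2^{jd/2}\rho^{-d/2}|b|$.
By~\eqref{eq:pp} and (D2), $\norm{v_j}_{X_n}\lesssim n^{1/2}2^{jd/2}\norm{v_j}_2$.
Now sum over $j\ge0$ and use $d-2\tau=-2\nu$.
\end{proof}

The cross-validation data-fit gives little control over $a_i$ when $x_i$ has a very close neighbour, and random designs contain many such points.
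In the next proof we cut them out.
Away from its centre a kernel translate is infinitely smooth, and this outweighs any polynomial growth of its coefficient.

\begin{proposition}\label{prop:fit-lower}
For each $J$ and $\varepsilon>0$ there is an infinite set $\mathcal N\subset\N$ such that
\[
D_n(\nu)\ge n^{1+2(\nu-s)/d-\varepsilon}\quad\text{for all }\nu\in J\text{ and all large }n\in\mathcal N.
\]
If $f_0$ is weakly self-similar, one can take $\mathcal N=\N$.
\end{proposition}
\begin{proof}
By Proposition~\ref{prop:comparison}, it suffices to treat $D=D_n^\CV(\nu)$.
Fix $\eta\in(0,1/2)$ so small that $\kappa=2\eta+4\eta s/d$ satisfies $2\tau(4\eta+\kappa)\le d\varepsilon/2$ for all $\nu\in J$.
Put
\[
N=2^{kd},\qquad r=2^{-k},\qquad\rho=r^{1+\kappa},\qquad t=n^{-(1-\eta)/d},\qquad\delta=r^{1-2\eta}.
\]
For large $n$ we have $\rho<h_n<t<\delta$ and $t/\delta\asymp r^\eta$.
Let $\mathcal N$ consist of those $n$ for which $T(1/t)\ge t^{(1+\eta)s}$.
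By Lemma~\ref{lem:tail} and the monotonicity of $T$, this set is infinite.
It contains all large $n$ if $f_0$ is weakly self-similar.

\emph{Step 1: an approximant.}
Let $B$ be the set of points of $X_N$ that have another point of $X_N$ at distance less than $\rho$.
Let $\chi$ be a cut-off around $B$ at scale $\delta$.
In case (Q) the set $B$ is empty for large $n$, and $\chi=0$.
Write $S=S_{1/\delta}$ and
\[
v=\sum_{x_i\in X_n\setminus B}a_iK_\nu(\cdot,x_i),\qquad w=\sum_{x_i\in X_n\cap B}a_iK_\nu(\cdot,x_i),\qquad g=(1-\chi)(Sv+w)+\chi SF.
\]
Since $v+w=f_0$ on $X_n$,
\begin{equation}\label{eq:residual}
f_0-g=(1-\chi)(v-Sv)+\chi(f_0-SF)\quad\text{on }X_n.
\end{equation}

\emph{Step 2: the residual is small.}
For $x_i\in X_n\setminus B$, Proposition~\ref{prop:variance} gives $\V_\nu(x_i\mid X_n^i)\gtrsim\rho^{2\nu}$.
The coefficient vector of $v$ thus has norm $\lesssim\rho^{-\nu}D^{1/2}$, and Lemma~\ref{lem:expansion} yields
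\begin{equation}\label{eq:res1}
n^{-1/2}\norm{v-Sv}_{X_n}\lesssim\delta^{2\tau}\rho^{-\tau}D^{1/2}=r^{\tau(1-4\eta-\kappa)}D^{1/2}.
\end{equation}
The last term in~\eqref{eq:residual} occurs only in case (R).
It depends on $k$, but not otherwise on $n$, and not on $\nu$.
Conditionally on $x_i=x$, a union bound over the pairs that do and do not contain $x_i$ shows that $\dist(x,B)<\delta$ has probability
\[
\lesssim N\rho^d+N^2\delta^d\rho^d\lesssim r^{(\kappa-2\eta)d}=r^{4\eta s}.
\]
Hence, for every $\beta\in(0,s)$,
\[
\E\norm{\chi(f_0-SF)}_{X_N}^2\lesssim Nr^{4\eta s}\,T(1/\delta)^2\lesssim Nr^{4\eta s+2\beta(1-2\eta)}\le Nr^{2\beta}.
\]
Markov's inequality and the Borel--Cantelli lemma give
\begin{equation}\label{eq:res2}
n^{-1/2}\norm{\chi(f_0-SF)}_{X_n}\lesssim k\,r^\beta .
\end{equation}

\emph{Step 3: the approximant is smooth.}
Let $\alpha$ and $\alpha'$ be multi-indices with $|\alpha|=|\alpha'|$.
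The Fourier transform of $x^{\alpha'}\partial^\alpha\Phi_\nu$ is bounded by a multiple of $(1+|\xi|)^{-2\tau}$, which is square-integrable.
It follows that $\delta^{|\alpha|}\norm{\partial^\alpha\Phi_\nu}_{L^2(|x|\ge\delta/3)}\lesssim1$.
By the Leibniz rule, $\norm{(1-\chi)K_\nu(\cdot,y)}_{H_\delta^m}\lesssim1$ for $y\in B$ and each fixed integer $m$.

Multiplication by $\chi$ is bounded on $H^m_\delta$, and $\norm{Su}_{H_\delta^m}\lesssim\norm{u}_2$ for all $u$.
Therefore $\delta^m\norm{g}_{H^m}\lesssim\norm{F}_2+\sum_i|a_i|$.
Proposition~\ref{prop:variance} and (D3) give $\sum_i|a_i|\lesssim n^{1/2+4\nu/d}D^{1/2}$.
Choose $m>\max\{s,d/2\}$ so large that $\eta m\ge s$ and $\eta m\ge d/2+4\nu+\tau$ for all $\nu\in J$.
Then
\begin{equation}\label{eq:smooth}
t^m\norm{g}_{H^m}\lesssim r^{\eta m}\big(1+n^{1/2+4\nu/d}D^{1/2}\big)\lesssim r^s+r^\tau D^{1/2}.
\end{equation}

\emph{Step 4: conclusion.}
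Insert \eqref{eq:residual}--\eqref{eq:smooth} in Lemma~\ref{lem:inverse}.
For every $\beta<s$ we obtain
\[
T(1/t)\lesssim r^\beta+(\log n)^{1/2}\,r^{\tau(1-4\eta-\kappa)}D^{1/2}.
\]
If $n\in\mathcal N$, the left-hand side is $\gtrsim r^{(1-\eta^2)s}$, which dominates $r^\beta$ once $\beta>(1-\eta^2)s$.
So for large $n\in\mathcal N$,
\[
D\gtrsim\frac{r^{2(s-\tau)+2\tau(4\eta+\kappa)}}{\log n}\gtrsim\frac{n^{1+2(\nu-s)/d-\varepsilon/2}}{\log n}.\qedhere
\]
\end{proof}

\subsubsection{Main Results for Mat\'erns}

\begin{theorem}\label{thm:main}
Suppose that Assumptions~\ref{ass:theta} and~\ref{ass:design} hold and that $s=\nu(f_0)$ is an interior point of $\Theta$.
Then the following hold for both maximum likelihood and cross-validation, almost surely in case (R).
\begin{enumerate}
\item $\liminf_{n\to\infty}\hat\nu_n=s$.
\item If $f_0$ is weakly self-similar, then $\lim_{n\to\infty}\hat\nu_n=s$.
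\item If $f_0$ is not weakly self-similar, then $\limsup_{n\to\infty}\hat\nu_n>s$.
\end{enumerate}
\end{theorem}
\begin{proof}
Suppose that $\nu_*\in\Theta$ and that $D_n(\nu_*)=o(n)$ along a subsequence.
By Lemma~\ref{lem:general} and Parts~1 and~3 of Proposition~\ref{prop:complexity}, the lower limit of $\hat\nu_n$ along that subsequence is at least $\nu_*$.
Proposition~\ref{prop:fit-upper} therefore gives $\liminf\hat\nu_n\ge s$, as well as the third claim.

For the upper bounds, let $\bar\nu=\sup\Theta$ if this is finite and $\bar\nu=s+5$ otherwise.
Let $0<\varepsilon<\min\{1,\bar\nu-s\}$.
Take $\mathcal N$ from Proposition~\ref{prop:fit-lower} with $J=[s,\bar\nu]$ and with $\varepsilon/d$ in place of $\varepsilon$.
For large $n\in\mathcal N$ and all $\nu\in[s+\varepsilon,\bar\nu]$,
\[
\ell_n(\nu)\ge n^{1+\varepsilon/d}-Cn\log n .
\]
If $\Theta$ is unbounded, the method is maximum likelihood.
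Then Lemma~\ref{lem:ends} and~\eqref{eq:minnorm} give $D_n^\ML(\nu)\gtrsim D_n^\ML(\bar\nu)\ge n^{1+9/d}$ for all $\nu\ge\bar\nu$, while $L_n^\ML(\nu)\ge-Cn^{1+8/d}$ by Proposition~\ref{prop:complexity}.

In either case $\ell_n/n\to\infty$ along $\mathcal N$, uniformly on $\Theta\cap[s+\varepsilon,\infty)$.
Lemma~\ref{lem:general}, applied with any $\nu_*\in\Theta$ smaller than $s$, shows that $\hat\nu_n<s+\varepsilon$ for all large $n\in\mathcal N$.
This proves the first claim.
It also proves the second, since then $\mathcal N=\N$.
\end{proof}

For quasi-uniform points the estimates above lose no logarithms, which allows us to find the rate.
The first part of the next theorem is the lower bound for cross-validation that \citet{Karvonen2023} expected, in uniform and quantitative form.

\begin{theorem}\label{thm:rate}
Suppose that Assumption~\ref{ass:theta} holds with $\Theta$ compact and that the points are quasi-uniform.
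Let $s\in\Theta$ with $s>d/2$.
The following hold for both methods and continuous response functions.
\begin{enumerate}
\item If $\mathcal B$ is a bounded subset of $H^s(\Omega)$, then there is $C$ such that $\inf_{f_0\in\mathcal B}\hat\nu_n\ge s-C/\log n$ for all large $n$.
\item Let $f_0$ be self-similar with $\nu(f_0)=s$ in the interior of $\Theta$. There is $C$ such that, for every $A>0$, the estimate computed from the response function $Af_0$ satisfies
\[
\limsup_{n\to\infty}\big|(\hat\nu_n-s)\log n+d\log A\big|\le C.
\]
\end{enumerate}
\end{theorem}
\begin{proof}
In both parts $\norm{F}_2\lesssim1$ and $T(R)\lesssim R^{-s}$, uniformly over $\mathcal B$ in the first.
Let $\nu\in\Theta$ with $\nu\ge s-d/4$.
By \eqref{eq:lowpass}, \eqref{eq:bump} and~\eqref{eq:pp},
\[
[f_0]_{\nu,n}\lesssim\norm{S_{2^k}F}_\nu+2^{k\nu}\sum_{j\ge k}2^{j(d/2-s)}\lesssim2^{k(\tau-s)}.
\]
Together with Proposition~\ref{prop:comparison}, this gives
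\begin{equation}\label{eq:sharp-upper}
D_n(\nu)\lesssim n^{1+2(\nu-s)/d}.
\end{equation}
Thus $L_n(\hat\nu_n)\le\ell_n(s)+1\le L_n(s)+Cn$, and Part~1 of Proposition~\ref{prop:complexity} proves the first claim.

Now let $f_0$ be self-similar, and write $h=h_n$ and $v=\mu_\nu(\cdot\mid X_n)$.
Proposition~\ref{prop:variance} gives $|a|\lesssim h^{-\nu}D_n^\CV(\nu)^{1/2}$.
Apply Lemma~\ref{lem:inverse} with $\beta=s$, $g=S_{1/h}v$ and $t=Mh$ for a constant $M\ge1$.
Apply Lemma~\ref{lem:expansion} with $\rho\asymp\delta=h$.
For a large fixed $m$ and all $\nu\in\Theta$ we get
\[
(Mh)^s\lesssim T(1/t)\lesssim M^mh^\tau D_n^\CV(\nu)^{1/2}+h^s,
\]
with constants independent of $M$.
Fixing $M$ large and using Proposition~\ref{prop:comparison} gives $D_n(\nu)\gtrsim n^{1+2(\nu-s)/d}$ on $\Theta$ for both methods.

Replacing $f_0$ with $Af_0$ multiplies $D_n$ by $A^2$.
Set
\[
z=\tfrac2d(\nu-s)\log n+2\log A\quad\text{and}\quad\Lambda_n=-\tfrac{2s}d\,n\log n+2n\log A.
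\]
Then $\ell_n(\nu)\ge\Lambda_n+n(ce^z-z-C)$ on $\Theta$.
For large $n$, the value of $\nu$ at which $z=0$ lies in $\Theta$ and exceeds $s-d/4$.
There $\ell_n(\nu)\le\Lambda_n+Cn$ by~\eqref{eq:sharp-upper}.
The constants $c$ and $C$ do not depend on $A$, and $ce^z-z\to\infty$ as $|z|\to\infty$.
So $|z|$ is bounded at $\nu=\hat\nu_n$, independently of $A$.
\end{proof}

Taking $d\,|\log A|>C$ in the second part shows that the order $1/\log n$ is attained.

\subsection{Sample Paths}

\begin{corollary}\label{cor:paths}
Let Assumption~\ref{ass:theta} hold.
Let $f_0$ be a continuous zero-mean Gaussian process with a Mat\'ern covariance whose smoothness $\nu_0$ is in the interior of $\Theta$ and whose other parameters are arbitrary.
Suppose that the points are quasi-uniform, or are as in (R) and independent of $f_0$.
Then $\hat\nu_n^\ML\to\nu_0$ and $\hat\nu_n^\CV\to\nu_0$ almost surely.
\end{corollary}
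\begin{proof}
Almost every path is locally in $C^\beta$ for all $\beta<\nu_0$ \citep[e.g.,][]{DaCosta2023}.
Hence $\nu(f_0)\ge\nu_0$.

Fix an integer $m>\nu_0$, a unit vector $e$, and a ball $U$ with closure in $\Omega$.
Put $Z_j=\norm{\Delta^m_{2^{-j}e}f_0}_{L^2(U)}^2$.
The spectral representation gives $\E Z_j\gtrsim2^{-2j\nu_0}$.
As $Z_j$ is a non-negative combination of independent $\chi_1^2$ variables, $\E\exp(-uZ_j)\le(1+2u\,\E Z_j)^{-1/2}$ for $u>0$.
Markov's inequality with $u=1/(\epsilon\,\E Z_j)$ then yields $\mathbb P(Z_j\le\epsilon\,\E Z_j)\le2\sqrt\epsilon$.
Taking $\epsilon=j^{-4}$, the Borel--Cantelli lemma shows that almost surely $\omega_m(f_0,t)\gtrsim t^{\nu_0}/\log^2(1/t)$ for small $t$.

Almost every path therefore has smoothness $\nu_0$, is weakly self-similar, and meets the H\"older condition in (Q).
Apply Theorem~\ref{thm:main} conditionally on the path.
\end{proof}

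\section{Discussion}\label{sec:discussion}

This section shows that the two restrictions left in Theorem~\ref{thm:main} are necessary.
We use the standard scaling throughout.

\subsection{The Threshold for Quasi-Uniform Points}

Random points recover every positive smoothness.
A fixed sequence of points cannot do so, even for continuous functions.

\begin{proposition}
Let the points be quasi-uniform, $\Theta=[\nu_{\min},\nu_{\max}]$, and $\nu_{\min}<\nu_1<d/2<\nu_{\max}$.
For either method there is $f_0\in C(\overline\Omega)\cap H^{d/2}(\Omega)$ such that $\liminf_{n\to\infty}\hat\nu_n\le\nu_1$.
\end{proposition}
\begin{proof}
Let $\mathcal X$ be the closure of $C^\infty(\overline\Omega)$ in $C(\overline\Omega)\cap H^{d/2}(\Omega)$.
Let $\mathcal U_N$ be the set of $f_0\in\mathcal X$ such that $\min_{\nu\ge\nu_1}\ell_n(\nu)>\min_\Theta\ell_n+1$ for some $n\ge N$.
This set is open.
By Baire's theorem, it suffices to show that it is dense.

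Let $f$ be smooth and $\epsilon>0$.
Let $w$ be a typical Mat\'ern sample path with smoothness in $(\nu_{\min},\nu_1)$.
Then $f+\epsilon w$ is weakly self-similar and satisfies the H\"older condition in (Q).
By Theorem~\ref{thm:main}, its data satisfy the inequality defining $\mathcal U_N$ for some $n\ge N$.

The functions $\phi_M=M^{-1}\sum_{l=M+1}^{2M}\phi(2^l\cdot)$ take values in $[0,1]$, equal one at the origin, and have shrinking supports.
The $H^{d/2}$ inner product of the $l$th and $l'$th summands is $O(2^{-d|l-l'|})$, so $\norm{\phi_M}_{H^{d/2}}^2=O(1/M)$.
For large $M$, the function $f+\epsilon\sum_{i\le n}w(x_i)\phi_M(\cdot-x_i)$ agrees with $f+\epsilon w$ on $X_n$.
It thus belongs to $\mathcal U_N$, and its distance from $f$ is $O(\epsilon)$.
\end{proof}

\subsection{Cross-Validation over an Unbounded Parameter Space}

For the following function, maximum likelihood over $(0,\infty)$ is consistent by Theorem~\ref{thm:main}, but cross-validation is not.

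\begin{proposition}
Let $\Omega=(0,1)$, $\sigma=\lambda=1$, and $\Theta=(0,\infty)$, and let the points be quasi-uniform.
There is a self-similar $f_0$ with $\nu(f_0)=1/4$ that satisfies (Q) and for which $\limsup_{n\to\infty}\hat\nu_n^\CV=\infty$.
\end{proposition}
\begin{proof}
As $\nu\to\infty$, the kernel $K_\nu$ tends pointwise to $G(x,y)=\exp(-(x-y)^2/2)$.
Call $z\in\R^n$ \emph{deceptive} if the cross-validation objective for the kernel $G$ and the data $z$ is less than $-n^2$.
This is an open condition.
By Proposition~\ref{prop:complexity}, $\ell_n^\CV\ge-Cn\log n$ on each bounded subset of $\Theta$.
So it suffices to construct $f_0$ such that $f_0(X_n)$ is deceptive for infinitely many $n$.

\emph{Step 1: a source of deceptive vectors.}
A function $u$ in the unit ball of the Hilbert space of $G$ satisfies $|u^{(j)}|^2\le(2j-1)!!\le2^jj!$.
By~\eqref{eq:wce} and the error formula for polynomial interpolation, each leave-one-out variance for $G$ is at most $2^{n-1}/(n-1)!$.
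Hence $z=G(X_n)a$ is deceptive for large $n$ if $|a|\le C^n$.

\emph{Step 2: such vectors approximate any $f\in C^{1/4}[0,1]$.}
Let $R=\lfloor n/\log n\rfloor$.
Jackson's theorem gives a polynomial $p(x)=\sum_{j\le R}p_jx^j$ with $|e^{x^2/2}f(x)-p(x)|\lesssim R^{-1/4}$ on $[0,1]$.
Since $p$ is bounded on $[0,1]$, its coefficients satisfy $|p_j|\lesssim C^R$.

Let $l_i$ be the Lagrange polynomials of $X_n$ and set $b_i=\sum_{j\le R}p_j\,l_i^{(j)}(0)$.
Quasi-uniformity gives
\[
\prod_{i'\ne i}|x_i-x_{i'}|\ge(q_n/2)^{n-1}(n-1)!\ge c^n.
\]
Thus $|l_i^{(j)}(0)|\le n^Rc^{-n}$, and $|b_i|\le C^n$ because $n^R\le e^n$.

For $x\in[0,1]$, the function $E(y)=\sum_il_i(y)e^{xx_i}-e^{xy}$ has $n$ zeros in $[0,1]$ and satisfies $|E^{(n)}|\le e$ there.
By Rolle's theorem and the interpolation error formula, $|E^{(j)}(0)|\le e/(n-j)!$.
Therefore
\[
\Big|\sum_ib_ie^{xx_i}-p(x)\Big|=\Big|\sum_{j\le R}p_jE^{(j)}(0)\Big|\lesssim\frac{C^R}{(n-R)!}.
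\]
With $a_i=e^{x_i^2/2}b_i$, the vector $z=G(X_n)a$ is deceptive for large $n$, and $|z_i-f(x_i)|\lesssim R^{-1/4}$.

\emph{Step 3: a small correction.}
Let $r=n^{-1}(\log n)^{-2}$ and $g=\sum_i(z_i-f(x_i))\phi((\cdot-x_i)/r)$.
For large $n$, the function $f+g$ takes the values $z$ on $X_n$.
Moreover,
\[
\omega_1(g,t)\lesssim R^{-1/4}(nr)^{1/2}\min\{1,t/r\}\lesssim(\log n)^{-1/4}t^{1/4},
\]
and $\norm{g}_{C^\beta}\lesssim R^{-1/4}r^{-\beta}\to0$ for each $\beta<1/4$.

\emph{Step 4: iteration.}
The Weierstrass function $w(x)=\sum_{j\ge0}2^{-j/4}\cos(2^{j+1}\pi x)$ is in $C^{1/4}$.
By Parseval's identity, $\omega_1(w,t)\asymp t^{1/4}$, so $\omega_1(w,t)\ge c_0t^{1/4}$ for small $t$ and some $c_0>0$.
Apply Step~3 successively to $f=w+g_1+\dots+g_{l-1}$ to obtain corrections $g_l$ at sample sizes $n_1<n_2<\cdots$.
Take $n_l$ so large that
\[
\omega_1(g_l,t)\le2^{-l-1}c_0t^{1/4}\ \text{ for all }t\quad\text{and}\quad\norm{g_l}_{C^{1/4-1/(l+4)}}\le2^{-l}.
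\]
Since deceptiveness is an open condition, we can also make $\norm{g_l}_\infty$ so small that the data at each $n_{l'}$ with $l'<l$ remain deceptive in the limit.
Then $f_0=w+\sum_lg_l$ has all the required properties.
\end{proof}

\subsection{Remaining Questions}

Theorem~\ref{thm:main} does not give the value of the upper limit when $f_0$ is not weakly self-similar, and we have no rate for random points.
We have also kept $\sigma$ fixed.
If it is estimated without constraints, the factor $A$ in Theorem~\ref{thm:rate} is in effect allowed to depend on $n$, and our results do not apply.
\citet{Petit2025} studies that problem for the periodic kernel.

\end{document}
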